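\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ordR}{\operatorname{ord}_{R}}

\begin{document}
\title{\Large A short solution to a problem of Erd\H{o}s and Graham\\
on restricted order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-3em}

\noindent{\bf Abstract.}\quad
Chen, Yang and Zhao recently answered a question of Erd\H{o}s and Graham
by showing that an asymptotic basis which survives every finite deletion
has finite restricted order. We give a short, elementary and
self-contained proof of this theorem and of their local to global
principle. The proof also shows that the restricted order of a basis of
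order $h$, when finite, is at most $(16h)^{36^h}$.

\medskip
\noindent{\bf Keywords:} asymptotic basis; restricted order; subset sums;
local to global principle.

\medskip
\noindent 2020 {\it Mathematics Subject Classification}: 11B13; 11B75.

\section{Introduction}

Throughout, $\N=\{0,1,2,\ldots\}$, intervals consist of integers, and
$\sigma(F)$ is the sum of the elements of a finite set $F$, with
$\sigma(\emptyset)=0$. Given $A\subseteq\N$ and $j\ge0$, we write $jA$ for
the set of sums of $j$ not necessarily distinct elements of $A$, so that
$0A=\{0\}$, and we put
\[
 R_j(A)=\{\sigma(F):F\subseteq A,\ |F|\le j\}.
\]
The \emph{order} $\ord(A)$ is the least $h\ge1$ for which $h(A\cup\{0\})$
contains all large integers. The \emph{restricted order} $\ordR(A)$ is the
least $h\ge1$ for which $R_h(A)$ does so. Either is $\infty$ if there is no
such $h$. A set of finite order is called a \emph{basis}.

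Kelly~\cite{Kelly} showed that a basis of order $2$ has restricted order at
most $4$, and Hennecart~\cite{Hennecart} showed that the value $4$ occurs.
Hegyv\'ari, Hennecart and Plagne proved in~\cite{HHP2003} that $R_h(A)$ has
positive lower density when $\ord(A)=h$. In~\cite{HHP2007} they constructed
bases of order $h$ whose restricted order is finite and at least
$2^{h-2}+h-1$. For $h\ge3$ the restricted order can also be infinite, as
Bateman's example $\{1\}\cup h\N$ shows. That example ceases to be a basis
when one element is deleted, and Erd\H{o}s and Graham~\cite{EG} raised the
following question.

\medskip
\noindent{\bf Erd\H{o}s--Graham's Problem.}
Must a set that remains a basis after every finite deletion have finite
restricted order?
\medskip

Chen, Yang and Zhao~\cite{CYZ} proved that it must. They also record earlier
progress by Veljjanoski for sets of positive lower density. The purpose of
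this paper is to give a simpler proof of their theorem.

\begin{theorem}\label{thm1}
If $A\subseteq\N$ and $A\setminus F$ is a basis for each finite
$F\subseteq A$, then $\ordR(A)<\infty$.
\end{theorem}

As in~\cite{CYZ}, call $A$ \emph{locally complete} if, for every $q\ge1$,
each residue class modulo $q$ contains a sum of distinct elements of $A$.
Theorem~\ref{thm1} follows quickly from the next result. The equivalence in
it is \cite[Theorem~2]{CYZ}; no bound in terms of $h$ is given there.

\begin{theorem}[The local to global principle]\label{thm2}
Let $A\subseteq\N$ be a basis of order at most $h$. The restricted order of
$A$ is finite if and only if $A$ is locally complete, and in that case
\[
 \ordR(A)\le(16h)^{36^h}.
\]
\end{theorem}

In particular, a locally complete basis represents every residue class, to
every modulus, with a number of distinct summands that does not depend on
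the modulus. This is \cite[Theorem~3]{CYZ}. There it is a step towards the
local to global principle, proved by a separate compactness argument. The
proof in~\cite{CYZ} also relies on Kneser's theorem on the asymptotic
density of sumsets~\cite{Kneser} and on the density theorem
of~\cite{HHP2003}. We need none of these three results.

Instead, we treat each large $n$ separately, at a scale $N$ proportional to
$n$. For a suitable bounded $t$, we find at least $N/(2t)$ integers in
$[1,2N]$ that can be represented while avoiding any $t^3$ prescribed
elements of $A$. Elements of $A$ larger than $N$ bring $n$ down to about
$25tN$, and only $O(ht^2)$ further summands are then needed. Since this is
less than $t^3$, they can be chosen distinct.

The choice of $r$ and the counting of pairs in Lemma~\ref{lem1} are adapted
from \cite[Lemmas~3 and~4]{CYZ}, and observation (ii) in its proof takes the
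place of the theorem of~\cite{HHP2003}. The last step of Lemma~\ref{lem2} is
the bounded gap criterion of Burr and Erd\H{o}s \cite[Lemma~3.2]{BE}.
Lemma~\ref{lem3} is a form of the diameter bound of Soares~\cite{Soares} for
Eulerian digraphs, and it serves here as a finite addition theorem in the
spirit of S\'ark\"ozy~\cite{Sarkozy}. Everything we use is proved below.

Section~2 contains the three lemmas. Theorem~\ref{thm2} is proved in
Section~3 and Theorem~\ref{thm1} in Section~4. Section~5, which is not needed
for the proofs, shows that a doubly exponential bound in Theorem~\ref{thm2}
cannot be avoided.

\section{Preparations}

Adjoining $0$ to $A$ changes neither $\ord(A)$ nor the sets $R_j(A)$. In
this section and the next we therefore assume that $0\in A$ and that $hA$
contains all large integers. We write $A_N=A\cap[0,N]$.

\begin{lemma}\label{lem1}
Fix an integer $T\ge16h$. For every sufficiently large $N$ there are an
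integer $t$ with $T\le t\le T^{6^{h-1}}$ and a set $D\subseteq[1,2N]$ with
$|D|\ge N/(2t)$ such that
\begin{equation}\label{eq1}
 D\subseteq R_{2h}(A_N\setminus F)\quad\text{whenever }|F|\le t^3.
\end{equation}
\end{lemma}

\begin{proof}
For large $N$, the inequality $|rA\cap[0,N]|\ge N/T^{6^{h-r}}$ holds for
$r=h$ and fails for $r=0$. Take the least $r$ for which it holds, and put
\[
 t=T^{6^{h-r}},\qquad X=rA\cap[0,N],\qquad Y=(r-1)A\cap[0,N].
\]
Then $|X|\ge N/t$ and $|Y|<N/t^6$. Write each $x\in X$ as a sum of $r$
elements of $A$, using as many different elements as possible, and call
these the summands of $x$. Do the same for each $y\in Y$, with $r-1$ in
place of $r$. We make two observations.

(i) \emph{Each $a\in A$ is a summand of at most $|Y|$ members of $X$.}
Indeed, $x-a\in Y$ for every such member $x$.

(ii) \emph{At most $h|Y|$ members of $X$ have a repeated summand.}
Suppose that $x\in X$ has $k$ different summands, and that $a$ is repeated
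among them. Deleting one copy of $a$ shows that $y=x-a\in Y$ has at least
$k$ different summands. One of these is $a$, since otherwise $x=y+a$ could
be written with more than $k$ different elements. Thus $x$ is the sum of
some $y\in Y$ and one of the $r-1$ summands of $y$, which proves (ii).

Call a pair $(x,x')\in X^2$ \emph{good} if its $2r$ summands are pairwise
distinct. By (i) and (ii), all but at most $3h|X||Y|$ pairs are good. The
sum of a good pair lies in $[1,2N]$. Let $D$ be the largest subset of
$[1,2N]$ satisfying \eqref{eq1}. Each $d\in D$ is the sum of at most $|X|$
pairs. If $d\in[1,2N]\setminus D$, then there is a set $F$ with
$|F|\le t^3$ such that every good pair with sum $d$ has a summand in $F$.
Either member of such a pair determines the other, so by (i) there are at
most $2t^3|Y|$ of these pairs. Altogether,
\[
 |X|^2\le3h|X||Y|+|D||X|+4Nt^3|Y|.
\]
Dividing by $|X|$ and using $t\ge16h$, we get
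\[
 |D|\ge\frac Nt-\frac{3hN}{t^6}-\frac{4N}{t^2}\ge\frac N{2t}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem2}
Let $C=(16h)^{6^h}$ and let $N$ be sufficiently large. For every $y\in\N$
there is a finite set $U\subseteq A\setminus A_N$ with
$0\le y-\sigma(U)<CN$.
\end{lemma}

\begin{proof}
Let $a_1<a_2<\cdots$ be the elements of $A\setminus A_N$. We first show that
\begin{equation}\label{eq2}
 a_k\le CN+a_1+\cdots+a_{k-1}\qquad(k\ge1).
\end{equation}
We may assume that $x:=a_k-1\ge CN$. Apply Lemma~\ref{lem1} with $T=16h$ and
with $x$ in place of $N$, and put $F=A\cap[x/(4ht),x]$. Every element of
$R_{2h}(A_x\setminus F)$ is less than $x/(2t)$, whereas
$\max D\ge|D|\ge x/(2t)$. Hence $|F|>t^3$ by \eqref{eq1}, and so
$\sigma(F)>t^2x/(4h)>x$. Since $4ht<C$, we have
$F\subseteq\{a_1,\ldots,a_{k-1}\}$, and \eqref{eq2} follows.

Now we show by induction on $k$ that $U$ can be found inside
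$\{a_1,\ldots,a_k\}$ whenever $y<CN+a_1+\cdots+a_k$. For $k=0$ take
$U=\emptyset$. For $k\ge1$, either the induction hypothesis applies to $y$,
or $y\ge a_k$ by \eqref{eq2}. In the latter case apply it to $y-a_k$ and
adjoin $a_k$.
\end{proof}

\begin{lemma}\label{lem3}
Let $D$ be a nonempty finite set of positive integers, with $m=\max D$ and
$g=\gcd D$. Every multiple of $g$ is congruent modulo $m$ to a sum of at
most $3m/|D|$ elements of $D$, repetitions allowed.
\end{lemma}

\begin{proof}
Consider the directed graph on $g\Z/m\Z$ with arcs $v\to v+d$ for $d\in D$.
The elements of $D$ are incongruent modulo $m$ and generate this finite
group. So there are no multiple arcs, every in-degree and out-degree equals
$|D|$, and every vertex can be reached from $0$. Let $V_j$ be the set of
vertices at distance $j$ from $0$, let $\ell$ be the largest distance, and
put $V_{-1}=\emptyset$.

Fix $0\le j\le\ell$ and let $W=\bigcup_{i<j}V_i$. As many arcs enter $W$ as
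leave it, and those leaving it run from $V_{j-1}$ to $V_j$. Hence at most
$|V_{j-1}||V_j|$ arcs run from $V_j$ to $W$. All other arcs starting in
$V_j$ end in $V_j\cup V_{j+1}$. Therefore
\[
 |D||V_j|\le\bigl(|V_{j-1}|+|V_j|+|V_{j+1}|\bigr)|V_j|.
\]
Cancelling $|V_j|$ and summing over $j$ gives $(\ell+1)|D|\le3m$.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}

\begin{proof}[Proof of Theorem~\ref{thm2}]
If some $R_j(A)$ contains all large integers, then it meets every residue
class, so $A$ is locally complete.

Conversely, let $A$ be locally complete. Put $C=(16h)^{6^h}$ and
$M=C^{6^{h-1}}$. For each modulus $q\le4M$ and each residue class modulo
$q$, fix a set $E\subseteq A$ of least cardinality with $\sigma(E)$ in that
class. Then $|E|<q$, because among any $q$ integers there is a nonempty
subfamily with sum divisible by $q$.

Let $n$ be large and put $N=\lfloor n/(25M)\rfloor$. Then
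$25MN\le n\le26MN$, and each of the finitely many sets $E$ just fixed has
$\sigma(E)\le N$, so lies in $A_N$. Lemma~\ref{lem1} with $T=C$ gives an
integer $t\in[C,M]$ and a set $D$. For $m=\max D$ and $g=\gcd D$ we have
\[
 \frac N{2t}\le|D|\le m\le2N,\qquad g\le\frac m{|D|}\le4t.
\]

Lemma~\ref{lem2}, applied to $y=n-25tN$, gives a set
$U\subseteq A\setminus A_N$ with
\[
 25tN\le n-\sigma(U)\le26tN.
\]
Here $|U|\le n/N\le26M$. Choose the fixed set $E$ with
$\sigma(E)\equiv n-\sigma(U)\pmod g$. Then $|E|<4t$, and
\[
 z=n-\sigma(U)-\sigma(E)
\]
is a multiple of $g$ in $[24tN,26tN]$. By Lemma~\ref{lem3}, $z$ is congruent
modulo $m$ to a sum of at most $12t$ elements of $D$. This sum is at most
$24tN\le z$, so we reach $z$ by adding to it at most $z/m\le52t^2$ copies of
$m$. Thus
\[
 z=d_1+\cdots+d_k,\qquad d_i\in D,\quad k\le53t^2.
\]

Since $t\ge C\ge110h$, we have $|E|+2hk\le110ht^2\le t^3$. By \eqref{eq1} we
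can therefore choose, for $i=1,\ldots,k$ in turn, a set
\[
 G_i\subseteq A_N\setminus(E\cup G_1\cup\cdots\cup G_{i-1})
 \quad\text{with}\quad |G_i|\le2h,\quad\sigma(G_i)=d_i.
\]
The sets $E,G_1,\ldots,G_k$ are pairwise disjoint, and they miss $U$ because
they lie in $A_N$. The union of all these sets and $U$ has sum $n$, and its
cardinality is at most
\[
 26M+t^3\le M^6=(16h)^{36^h}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm1}}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The set $A$ is itself a basis, so by Theorem~\ref{thm2} it suffices to show
that it is locally complete. Given $q\ge1$, let $F$ consist of those
elements of $A$ whose class modulo $q$ contains only finitely many elements
of $A$. Then $F$ is finite, so $A\setminus F$ is a basis, and every class
modulo $q$ contains a sum of elements of $A\setminus F$. Each term of such a
sum is congruent to infinitely many elements of $A$. Hence the terms can be
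replaced by distinct elements of $A$ without changing the class of the sum.
\end{proof}

\section{A remark on the bound}

For every $h\ge9$ there is a set $A$ with $\ord(A\setminus F)\le h$ for all
finite $F$ and with $\ordR(A)\ge2^{2^{h-8}}$. By Theorem~\ref{thm1}, the
restricted order of such a set is finite.

To construct it, put $k=h-8$, $p_j=2^{2^j+j+2}$ and $P=p_k$, so that
$p_0=8$. Let
\[
 B=\{P/8\}\cup\bigcup_{j=0}^{k-1}
 \{iP/p_{j+1}:1\le i<p_{j+1}/p_j\}.
\]
By mixed radix expansion, every integer in $[0,P)$ is a sum of at most seven
copies of $P/8$ and at most $k$ other elements of $B$. The $j$th set in the
union has sum less than $Pp_{j+1}/(2p_j^2)=2^{-j-2}P$, so $\sigma(B)<5P/8$.
Define
\[
 A=\bigcup_{\nu\ge0}\bigl(B_\nu\cup[P^\nu,2P^\nu)\bigr),
 \qquad B_\nu=\{P^\nu b:b\in B\}.
\]
Every $n\in[P^\nu,P^{\nu+1})$ has the form $P^\nu c+w$ with $0\le c<P$ and
$P^\nu\le w<2P^\nu$. It is therefore a sum of at most $k+8=h$ elements of
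$A$, none smaller than $P^\nu$. Hence $\ord(A\setminus F)\le h$ for all
finite $F$.

Now suppose that $P^{\nu+1}-1$ is written as a sum of distinct elements of
$A$. The terms from $B_\nu$ contribute less than $5P^{\nu+1}/8$, and every
other term is less than $2P^\nu$. So there are at least
$3P/16-1/2\ge P/8\ge2^{2^k}$ terms. As $\nu$ is arbitrary,
$\ordR(A)\ge2^{2^{h-8}}$.

\begin{thebibliography}{99}

\bibitem{BE} S. A. Burr and P. Erd\H{o}s, Completeness properties of
perturbed sequences, J. Number Theory 13 (1981), 446--455.

\bibitem{CYZ} S.-Q. Chen, Q.-H. Yang and L. Zhao, On a problem of Erd\H{o}s
and Graham related to restricted order, arXiv:2611.33191 (2026).

\bibitem{EG} P. Erd\H{o}s and R. L. Graham, On bases with an exact order,
Acta Arith. 37 (1980), 201--207.

\bibitem{HHP2003} N. Hegyv\'ari, F. Hennecart and A. Plagne, A proof of two
Erd\H{o}s' conjectures on restricted addition and further results, J. Reine
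Angew. Math. 560 (2003), 199--220.

\bibitem{HHP2007} N. Hegyv\'ari, F. Hennecart and A. Plagne, Answer to a
question by Burr and Erd\H{o}s on restricted addition, and related results,
Combin. Probab. Comput. 16 (2007), 747--756.

\bibitem{Hennecart} F. Hennecart, On the restricted order of asymptotic
bases of order two, Ramanujan J. 9 (2005), 123--130.

\bibitem{Kelly} J. B. Kelly, Restricted bases, Amer. J. Math. 79 (1957),
258--264.

\bibitem{Kneser} M. Kneser, Absch\"atzung der asymptotischen Dichte von
Summenmengen, Math. Z. 58 (1953), 459--484.

\bibitem{Sarkozy} A. S\'ark\"ozy, Finite addition theorems, I, J. Number
Theory 32 (1989), 114--130.

\bibitem{Soares} J. Soares, Maximum diameter of regular digraphs, J. Graph
Theory 16 (1992), 437--450.

\end{thebibliography}

\end{document}
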